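\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\NN}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Exact Weyl asymptotics for Hanoi attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first two terms of the eigenvalue counting function of the Laplacian on a Hanoi attractor are determined for all values of the parameters. The first term is that of the Sierpi\'nski gasket, and its optimal constants are computed. The second term has order $x^{1/2}$ below an explicit threshold for the measure parameter, and larger order above it. Outside a set of finite logarithmic measure, the counting function is given by a formula without remainder.
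\end{abstract}

\tableofcontents

\section{Introduction}

For a self-similar Dirichlet form on a p.c.f.\ fractal, the eigenvalue counting function satisfies a renewal equation, and its leading term is a power multiplied by a constant or by a log-periodic function~\cite{KL93}. The best understood example is the Sierpi\'nski gasket $\SG$. Its spectrum was computed by Fukushima and Shima~\cite{FS92}, Kigami~\cite{Kig98} showed that the remainder is bounded, and Strichartz~\cite{Str12} obtained an exact formula inside the spectral gaps. This paper gives results of comparable precision for the \emph{Hanoi attractors}, also called stretched Sierpi\'nski gaskets, which are not self-similar.

\medskip

Let us fix the notation. Take $\alpha\in(0,1)$, put $\theta:=(1-\alpha)/2$, and let $V_0=\{p_1,p_2,p_3\}$ be the vertex set of a unit equilateral triangle. For $i\in\A:=\{1,2,3\}$ let $G_i(p):=\theta(p-p_i)+p_i$, and let $e_i$ be the open segment from $G_j(p_k)$ to $G_k(p_j)$, where $\{i,j,k\}=\A$. The Hanoi attractor $K=K_\alpha$ is the unique nonempty compact set with
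\[
K=\bigcup_{i\in\A}\big(G_i(K)\cup\overline{e_i}\big).
\]
For a word $w$ we write $G_w:=G_{w_1}\circ\dots\circ G_{w_n}$. The $3^k$ segments $G_w(e_i)$, $w\in\A^{k-1}$, are said to have \emph{level} $k$.

Alonso Ruiz and Freiberg~\cite{AF} introduced a Laplacian on $K$ that depends on a second parameter $\beta$. We recall it in Section~2. A segment of level $k$ has resistance $\gamma_k$ and mass $\mu_k$, where
\begin{equation}\label{eq:weights}
\rho_k:=\prod_{i=1}^k\frac{3}{5+3\alpha\theta^{i-1}},\qquad
\gamma_k:=\alpha\theta^{k-1}\rho_k,\qquad
\mu_k:=\frac{1-3\beta\theta}{6}(\beta\theta)^{k-1}.
\end{equation}
We allow all $\alpha\in(0,1)$ and all $0<\beta<(3\theta)^{-1}$, which is the whole range in which the measure is finite. Let $N_D$ and $N_N$ be the Dirichlet and Neumann eigenvalue counting functions, let $N$ stand for either of them, and put $\delta:=\log3/\log5$.

\medskip

For $\alpha<1/3$ and $\beta<(3\theta)^{-2}$, the main theorem of~\cite{AF} states that
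\begin{equation}\label{eq:AF}
C_1x^{\delta}+C_1'x^{1/2}\le N_D(x)\le N_N(x)\le C_2x^{\delta}+C_2'x^{1/2}
\end{equation}
for large $x$. Its authors asked for the exact constants, and whether $C_1=C_2$ is possible, since this would identify a second term. Later, Alonso Ruiz, Freiberg and Kigami~\cite{AFK} classified the completely symmetric resistance forms on $K$. The order of growth of $N$ was found for many forms and measures by Alonso Ruiz, Kelleher and Teplyaev~\cite{AKT} and by Hauser~\cite{Hau17}. The closest result to ours is due to Hauser~\cite{Hau18}, who proved with localized eigenfunctions that the leading term oscillates. He obtained a periodic factor in special cases with additional symmetry, and argued that strict periodicity is unlikely in general. To our knowledge, the optimal constants, the leading coefficient and the second term for the Laplacian of~\cite{AF} have remained unknown.

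\medskip

Let $N_*$ be the Dirichlet counting function of $\SG$, and let $\NN(y):=\lim_n3^{-n}N_*(5^ny)$ be its Kigami--Lapidus leading term. Put
\[
R:=\lim_{k\to\infty}(5/3)^k\rho_k>0,\qquad c:=R/2,\qquad
\ell_k:=\sqrt{\gamma_k\mu_k},\qquad L:=\sum_{k\ge1}3^k\ell_k<\infty,
\]
\[
\sigma_0:=\frac{\log3}{\log\frac{5}{3\beta\theta^2}},\qquad
\sigma_1:=\frac{\delta\log3}{\log\frac1{\beta\theta}},\qquad
\sigma_2:=\frac{(1-\delta)\log3}{\log\frac5{3\theta}},\qquad
\sigma:=\max\{\sigma_1,\sigma_2\}.
\]
Then $\sigma_0<1/2$, $\sigma_1<\delta$ and $\sigma_2<1-\delta<1/2$. Since $1/\sigma_0=\delta/\sigma_1+(1-\delta)/\sigma_2$, the number $\sigma_0$ lies between $\sigma_1$ and $\sigma_2$. Our replacement for~\eqref{eq:AF} is the following.

\begin{thm}\label{thm:main}
There is $C=C(\alpha,\beta)$ such that for all $x\ge1$ and $0<\eps\le1$,
\[
\NN(cx)+\frac L\pi x^{1/2}-Cx^{\sigma_0}\le N_D(x)\le N_N(x)\le
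\NN\big((1+\eps)cx\big)+\frac L\pi x^{1/2}+\frac C\eps x^{\sigma}.
\]
\end{thm}

This determines the leading term. Write $\varphi_\pm(v):=(5\pm\sqrt{25-4v})/2$ and $\Psi(v):=\frac32\lim_k5^k\varphi_-^{\circ k}(v)$.

\begin{thm}\label{thm:lead}
For every $x>0$, $\lim_n3^{-n}N(5^nx)=\NN(cx)$. Moreover,
\[
\liminf_{x\to\infty}\frac{N(x)}{x^\delta}=\frac13\Big(\frac c{\Psi(3)}\Big)^{\delta},\qquad
\limsup_{x\to\infty}\frac{N(x)}{x^\delta}=\Big(\frac c{\Psi(5)}\Big)^{\delta}.
\]
However, there is no $\log5$-periodic function $G$ with $N(x)=(G(\log x)+o(1))x^\delta$ as $x\to\infty$.
\end{thm}

Thus the optimal constants in~\eqref{eq:AF} have the ratio $1.83\ldots$ for all $\alpha$ and $\beta$. The last assertion shows that the factor $1+\eps$ in Theorem~\ref{thm:main} cannot be dropped, and that an exceptional set is unavoidable in the next theorem.

In Section~3 we describe an open set $\Omega=5\Omega\subset(0,\infty)$ of full measure, on whose components $\NN$ is constant, and a function $P\colon\Omega\to\R\setminus\{0\}$ with $P(5y)=\frac53P(y)$, given by the product~\eqref{eq:P}. For $cx\in\Omega$ put $h(x):=P(cx)/R$ and $\chi:=\one_{\{h(x)<0\}}$.

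\begin{thm}\label{thm:exact}
There are $C,\kappa>0$ and a set $\X\subset(0,\infty)$, with $|\X\cap(0,X]|\le CX^{1-\kappa}$ for all $X\ge1$, such that every $x\notin\X$ satisfies $cx\in\Omega$ and
\[
N_{D/N}(x)=\NN(cx)\mp\frac32\chi+\sum_{k\ge1}3^k
\left(\left\lceil\frac{\ell_k\sqrt x}{\pi}-\frac2\pi\arctan\Big(h(x)\sqrt{\frac{\gamma_k}{x\mu_k}}\Big)\right\rceil-\chi\right).
\]
The upper sign belongs to $N_D$, and only finitely many summands are nonzero.
\end{thm}

By the Borel--Cantelli lemma, for almost every $x$ the formula holds at $5^nx$ for all large $n$. Our last theorem identifies the second term and shows that the exponent $\sigma$ is optimal for all $\alpha$ and $\beta$.

\begin{thm}\label{thm:second}
Let $D(x):=N(x)-\NN(cx)-\frac L\pi x^{1/2}$.
\begin{itemize}
\item[(i)] As $x\to\infty$ outside $\X$,
\[
D(x)=S(x)+o(x^{1/2}),\qquad S(x):=\sum_{k:\ 0<2h(x)<x\mu_k}3^k .
\]
\item[(ii)] With no exceptional set, $\displaystyle\frac1X\int_0^X|D(x)|\,dx\asymp X^{\sigma}$ as $X\to\infty$.
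\end{itemize}
In particular, the two-term law $N(x)=\NN(cx)+\frac L\pi x^{1/2}+o(x^{1/2})$ holds in the mean if and only if
\[
\beta<\beta_*:=9^{-\delta}\,\frac{2}{1-\alpha}.
\]
\end{thm}

Along a ray $5^nx$ with $cx\in\Omega$, the term $S$ vanishes if $h(x)<0$ and has exact order $5^{n\sigma_1}$ if $h(x)>0$. It counts the short segments that are heavy enough to produce an eigenvalue below the given one, and it dominates $x^{1/2}$ when $\beta>\beta_*$. For $0.005<\alpha<1/3$, such $\beta$ occur within the range of~\cite{AF}.

\medskip

The paper is organized as follows. Section~2 compares the Laplacian on $K$ with Laplacians on finitely many gaskets joined by segments. Section~3 collects what we need about $\SG$. Section~4 proves the theorems, and Section~5 discusses what remains open. The bracketing method goes back to~\cite{KL93,Kaj10}, and gasket functions were first lifted to $K$ in~\cite{AF,AFK}. The new ingredients are a reverse comparison, obtained by collapsing segments, and a bracketing with Robin conditions that loses nothing outside $\X$.

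\section{Resistance form and Laplacian on the Hanoi attractor}

The letter $C$ denotes positive constants that depend only on the weights and may change from line to line. We write $B[u]$ for $B(u,u)$.

\subsection{Resistance form and measure}

For $w\in\A^m$, the set $K_w:=G_w(K)$ is an \emph{$m$-cell} with corners $G_w(V_0)$. Let $W_m$ be the set of all these corners. Let $\J_k$ be the family of segments of level $k$, let $J_m$ be the union of the segments of level at most $m$, and put $J:=\bigcup_mJ_m$. Then $K$ is the disjoint union of $J_m$ and the $m$-cells. Each point of $W_m\setminus V_0$ is a corner of exactly one $m$-cell and an endpoint of exactly one segment, whose level is at most $m$.

We identify each segment $e$ affinely with $(0,1)$ and call its endpoints $a_e,b_e$. The three segments $G_w(e_i)$ are oriented cyclically, so that the points $a_e$, $e\in\J_k$, lie in different $k$-cells. For $e\in\J_k$ put $\E_e[u]:=\gamma_k^{-1}\int_0^1|u'|^2$, and let $\E^c_k:=\sum_{e\in\J_k}\E_e$. Since $\frac53\rho_k+\gamma_k=\rho_{k-1}$, with $\rho_0=1$, the sequence
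\[
\frac1{\rho_n}\sum_{w\in\A^n}\sum_{i<j}\big(u(G_wp_i)-u(G_wp_j)\big)^2+\sum_{k=1}^n\E^c_k[u]
\]
is nondecreasing in $n$, and so is the part of it that belongs to any given cell $K_w$. Denote the limits by $\E[u]$ and $\E_w[u]$. Let $\F$ consist of the functions $u\in C(K)$ that are in $H^1$ on every segment and have $\E[u]<\infty$. Then $(\E,\F)$ is a resistance form~\cite{AF,AFK}. We have $\E=\E^d+\sum_k\E^c_k$, where $\E^d$ is the limit of the first summand above. Put $\F_0:=\{u\in\F: u|_{V_0}=0\}$.

Let $\mu^d$ be the measure on $K\setminus J$ with $\mu^d(K_w)=\frac123^{-|w|}$, and write $\|\cdot\|_d$ for the norm of $L^2(\mu^d)$. The measure $\mu$ of~\cite{AF} is the sum of $\mu^d$ and of the uniform measures of mass $\mu_k$ on the segments of level $k\ge1$. The Neumann and Dirichlet Laplacians are the operators on $L^2(\mu)$ associated with $(\E,\F)$ and $(\E,\F_0)$.

\begin{lemma}\label{lem:sup}
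For $u\in\F$, $w\in\A^n$ and $e\in\J_k$,
\[
\sup_{K_w}u^2\le C\Big(3^n\int_{K_w}u^2\,d\mu^d+(3/5)^n\E_w[u]\Big),\qquad
\sup_eu^2\le2u(a_e)^2+2\gamma_k\E_e[u].
\]
\end{lemma}

\begin{proof}
The oscillation of $u$ on $e$ is at most $(\gamma_k\E_e[u])^{1/2}$, which gives the second inequality. For $l\ge n$, each point of $W_{l+1}\cap K_w$ shares an $(l+1)$-cell with a point of $W_l\cap K_w$, and the two values of $u$ differ by at most $(\rho_{l+1}\E_w[u])^{1/2}$. Now $\gamma_{l+1}\le\rho_l\le(3/5)^l$. Summing over $l$ and using continuity, we get $(\operatorname{osc}_{K_w}u)^2\le C(3/5)^n\E_w[u]$. The first inequality follows.
\end{proof}

These oscillation bounds show that $\F$ embeds compactly into $C(K)$, so both spectra are discrete.

The \emph{index} $\ind B$ of a quadratic form is the largest dimension of a subspace on which it is negative definite. If $B[u]\ge B'[Tu]$ for a linear map $T$, then $\ind B\le\ind B'$. Restriction to a subspace of codimension $r$ lowers the index by at most $r$. By the minimax principle, $N(x-)$ is the index of $B_x:=\E-x\|\cdot\|^2_\mu$, on $\F$ for $N_N$ and on $\F_0$ for $N_D$. In particular, $N_D\le N_N\le N_D+3$. Statements about indices below hold for both boundary conditions.

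\subsection{Collapsing short segments}

Let $S_1,S_2,S_3$ be the similitudes of $\SG$, let $\nu$ be its uniform probability measure, and let $(\E_*,\F_*)$ be its standard resistance form, with unit conductances at level $0$. There is a continuous surjection $\Pi\colon K\to\SG$ with $\Pi\circ G_i=S_i\circ\Pi$, which collapses each closed segment to a junction point and is otherwise injective~\cite{AFK}.

Let $\F^m$ be the space of those $u\in\F$ that are constant on every segment of level greater than $m$. Its elements are obtained by gluing, at the points of $W_m$, functions in $H^1(e)$ for $e\subset J_m$ and functions $f_w\circ\Pi\circ G_w^{-1}$ with $f_w\in\F_*$, $w\in\A^m$. For such $u$, the definitions give
\begin{equation}\label{eq:scale}
\E^d[u]-x\|u\|_d^2=\frac1R\Big(\frac53\Big)^m\sum_{w\in\A^m}\big(\E_*[f_w]-5^{-m}cx\|f_w\|_\nu^2\big).
\end{equation}
Put $B_{x,e}[u]:=\E_e[u]-x\int_eu^2d\mu$. For $0\le\eps\le1$ define on $\F^m$ the form
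\[
B^m_{x,\eps}[u]:=\sum_{e\subset J_m}B_{x,e}[u]+\Big(1-\frac\eps4\Big)\big(\E^d[u]-(1+\eps)x\|u\|_d^2\big).
\]

\begin{lemma}\label{lem:bump}
Let $k,n\ge1$. To every $u\in\F$ one can assign linearly a function $g_k\in\F$ with the following properties. The function $u-g_k$ is constant on each segment of level $k$. The function $g_k$ is constant on every other segment and vanishes on $W_{k-1}\cup J_{k-1}$. Finally, $\|g_k\|_\infty^2\le\gamma_k\E^c_k[u]$ and
\begin{equation}\label{eq:bump}
\E^d[g_k]+5^n\|g_k\|_d^2\le C\Big(\frac53\Big)^{k\vee n}\sum_{e\in\J_k}\big(u(a_e)-u(b_e)\big)^2
\le C\Big(\frac53\Big)^{k\vee n}\gamma_k\E^c_k[u].
\end{equation}
\end{lemma}

\begin{proof}
Let $j=k\vee n$. On $e\in\J_k$ put $g_k:=u-u(b_e)$. On the $j$-cell $K_w$ containing $a_e$ put $g_k:=f\circ\Pi\circ G_w^{-1}$, where $f$ is harmonic on $\SG$, with the value $u(a_e)-u(b_e)$ at the corner corresponding to $a_e$ and the value $0$ at the other two. These cells are distinct. Put $g_k:=0$ elsewhere.

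Then $g_k$ is continuous. The cell $K_w$ contributes $2R^{-1}(5/3)^j(u(a_e)-u(b_e))^2$ to $\E^d[g_k]$, and by the maximum principle at most $3^{-j}(u(a_e)-u(b_e))^2$ to $\|g_k\|_d^2$. All assertions follow.
\end{proof}

For $1\le m\le n$ put
\[
\eta_{m,n}:=\sum_{k\ge m}\Big((5/3)^{k\vee n}\gamma_k+3^{k\vee n}\mu_k\Big).
\]

\begin{prop}\label{prop:comp}
For all $m\ge1$ and $x>0$ we have $N(x-)\ge\ind B^m_{x,0}$. There is $C_0\ge1$ such that $N(x-)\le\ind B^m_{x,\eps}$ whenever $m\le n$, $x\le5^n$ and $C_0\eta_{m,n}\le\eps\le1$.
\end{prop}

\begin{proof}
The first claim holds because $B_x\le B^m_{x,0}$ on $\F^m$. For the second, let $u\in\F$, and write $\eta=\eta_{m,n}$ and $A:=\sum_{k>m}\E^c_k[u]$. By Lemma~\ref{lem:bump} and the Cauchy--Schwarz inequality, the series $g:=\sum_{k>m}g_k$ converges uniformly and in energy, and
\begin{equation}\label{eq:g}
\E^d[g]+x\|g\|_d^2\le C\eta A .
\end{equation}
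The function $\bar u:=u-g$ belongs to $\F^m$, depends linearly on $u$, and equals $u$ on $W_m\cup J_m$.

An $n$-cell contains at most $3^{(k\vee n)-n}$ of the points $a_e$, $e\in\J_k$. Also $\sum_{w\in\A^n}\E_w[u]\le\E^d[u]+A$. Hence Lemma~\ref{lem:sup} gives, for $k>m$,
\[
x\sum_{e\in\J_k}\int_eu^2d\mu\le C3^{k\vee n}\mu_k\big(x\|u\|_d^2+\E^d[u]+A\big)+2x\mu_k\gamma_k\E^c_k[u].
\]
Since $x\mu_k\gamma_k\le(3^n\mu_k)((5/3)^n\gamma_k)\le\eta^2\le\eta$, summation yields
\begin{equation}\label{eq:mass}
x\int_{J\setminus J_m}u^2d\mu\le C\eta\big(x\|u\|_d^2+\E^d[u]+A\big).
\end{equation}

Let $\lambda:=\eps/20$. Choose $C_0$ so large that the constants in~\eqref{eq:g} and~\eqref{eq:mass} satisfy $C\eta\le\lambda$ and $(1+1/\lambda)C\eta\le1/4$. From $(s+t)^2\le(1+\lambda)s^2+(1+1/\lambda)t^2$ we get
\[
\E^d[\bar u]\le(1+\lambda)\E^d[u]+A/4,\qquad x\|u\|_d^2\le(1+\lambda)x\|\bar u\|_d^2+A/4 .
\]
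Therefore
\begin{align*}
B_x[u]-\sum_{e\subset J_m}B_{x,e}[u]
&\ge(1-\lambda)(\E^d[u]+A)-(1+\lambda)x\|u\|_d^2\\
&\ge\frac{1-\lambda}{1+\lambda}\E^d[\bar u]-(1+\lambda)^2x\|\bar u\|_d^2 .
\end{align*}
As $\frac{1-\lambda}{1+\lambda}\ge1-\frac\eps4$ and $(1+\lambda)^2\le(1-\frac\eps4)(1+\eps)$, this proves $B_x[u]\ge B^m_{x,\eps}[\bar u]$.
\end{proof}

\section{Laplacian on the Sierpi\'nski gasket}

Much of this section is known in some form. The set $\Omega$ and the counting formula in Lemma~\ref{lem:P}(a) are due to Strichartz~\cite{Str12}. The Schur complement approach to spectral decimation is that of~\cite{MT03}, and product formulas for normal derivatives of eigenfunctions appear in~\cite{DRS09}. We prove the versions that we need.

\subsection{Counting function}

Imposing Dirichlet conditions at the three midpoints gives $0\le N_*(5y)-3N_*(y)\le3$. Hence the limit defining $\NN$ is uniform, $\NN$ is nondecreasing and right-continuous, and
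\begin{equation}\label{eq:NN}
\NN(5y)=3\NN(y),\qquad0\le\NN(y)-N_*(y)\le3/2 .
\end{equation}

Let $\Phi(v):=v(5-v)$, whose inverse branches are $\varphi_\pm$. Let $z$ be the unique entire function with $z(5y)=\Phi(z(y))$, $z(0)=0$ and $z'(0)=2/3$. It inverts the increasing diffeomorphism $\Psi\colon[0,5]\to[0,\Psi(5)]$. Write $z_i(y):=z(5^iy)$ for $i\in\mathbb Z$.

\begin{thm}[Fukushima--Shima~\cite{FS92}; see also~\cite{Str12}]\label{thm:FS}
The Dirichlet eigenvalues of $\E_*$ in $L^2(\nu)$ are the numbers $y>0$ of the following three kinds:
\begin{itemize}
\item $z_{-1}(y)=2$, with multiplicity $1$;
\item $z_{-k}(y)=5$ for some $k\ge1$, with multiplicity $(3^{k-1}+3)/2$;
\item $z_{-k}(y)=3$ for some $k\ge3$, with multiplicity $(3^{k-1}-3)/2$.
\end{itemize}
\end{thm}

\begin{lemma}\label{lem:const}
$\NN$ is a pure jump function, and it jumps only at points $y$ with $z_i(y)\in\{3,5\}$ for some $i$. At $\Psi(5)$ it jumps from $5/6$ to $1$. Moreover,
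\[
\inf_{y>0}y^{-\delta}\NN(y)=\tfrac13\Psi(3)^{-\delta},\qquad\sup_{y>0}y^{-\delta}\NN(y)=\Psi(5)^{-\delta}.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:FS} there are $O(2^n)$ distinct eigenvalues $5^n\Psi(v)$ with $v\in[0,5]$. If $\Phi^{\circ j}(v)\in\{3,5\}$ with $0\le j<n$, the multiplicity is $3^{n-j}/6+O(1)$, and the other eigenvalues are simple. Hence $\NN(\Psi(v))=\mathfrak n([0,v])$, where the probability measure $\mathfrak n$ gives mass $3^{-j}/6$ to each solution of $\Phi^{\circ j}(v)\in\{3,5\}$, $j\ge0$. This proves the first two claims.

The measure $\mathfrak n$ consists of atoms of mass $1/6$ at $3$ and $5$, and of the images of $\mathfrak n/3$ under $\varphi_-$ and $\varphi_+$. Thus $\NN(\Psi(v))$ equals $1/3$ on $[\varphi_-(5),3)$ and $1/2$ on $[3,\varphi_+(5))$. It lies in $[1/2,2/3]$ on $[\varphi_+(5),\varphi_+(3))$ and in $[2/3,5/6]$ on $[\varphi_+(3),5)$. The limit defining $\Psi$ gives the rounded values
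\[
\begin{array}{c|cccc}
v&3&\varphi_+(5)&\varphi_+(3)&5\\\hline
\Psi(v)&5.423&6.895&8.789&11.177\\
\Psi(v)^{-\delta}&0.3154&0.2677&0.2268&0.1925
\end{array}
\]
So $y^{-\delta}\NN(y)\in[0.11,0.19]$ on $[\Psi(3),\Psi(5))$. On $[\Psi(5)/5,\Psi(3))$ this function decreases from $\Psi(5)^{-\delta}>0.19$ to $\frac13\Psi(3)^{-\delta}<0.11$. The two intervals form a full period.
\end{proof}

Define
\[
\Omega:=\{y>0:\ z_i(y)<0\text{ for some }i\in\mathbb Z,\text{ and }z_i(y)\ne3\text{ for all }i\in\mathbb Z\}.
\]
This set is open and $5\Omega=\Omega$. Note that $\Phi(v)\le5v$ for $v<0$, and that $\Phi(5)=\Phi(0)=0$. Hence $z_i(y)\ne5$ for $y\in\Omega$ and all $i$, and $\NN$ is constant on the components of $\Omega$.

\begin{lemma}\label{lem:U}
Let $I:=(c/5,c]$ and $U_j:=\{t\in I\cap\Omega:z_j(t)<-1\}$ for $j\ge1$. Then $U_j$ is a union of at most $C2^j$ intervals, and $|I\setminus U_j|\le C(0.98)^j$. In particular, $\Omega$ has full measure in $(0,\infty)$.
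\end{lemma}

\begin{proof}
Since $c\le1/2$, the function $z$ maps $[0,c]$ diffeomorphically into $[0,3)$. In the variable $v=z(t)$, the set $U_j$ is defined by $\Phi^{\circ j}(v)<-1$ and $\Phi^{\circ i}(v)\ne3$ for $0\le i<j$. Counting degrees gives the first claim.

The sets $A_j:=\{\Phi^{\circ j}\ge-1\}$ decrease, $A_1\subset[-0.2,5.2]$, and $A_{j+1}=\varphi_-(A_j)\cup\varphi_+(A_j)$. On $A_1$ we have $|\varphi_\pm'|\le1/\sqrt{4.2}$. Thus $|A_{j+1}|\le0.98\,|A_j|$.
\end{proof}

\subsection{Dirichlet-to-Neumann matrix}

Suppose that $y\in\mathbb C$ is not a Dirichlet eigenvalue. Given $v\in\mathbb C^{V_0}$, let $f$ be the function with boundary values $v$ such that $\E_*(f,g)=y(f,g)_\nu$ for all $g\in\F_*$ vanishing on $V_0$. Define the matrix $\Lambda(y)$ by $\langle\Lambda(y)v,v\rangle=\E_*[f]-y\|f\|_\nu^2$. It is meromorphic in $y$. By symmetry, it acts as a scalar $\Lambda_0(y)$ on the constants and as a scalar $\Lambda_1(y)$ on their orthogonal complement.

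\begin{lemma}\label{lem:DtN}
As meromorphic functions,
\[
\Lambda_1=3\prod_{i<0}\frac{1-z_i/3}{1-z_i/5},\qquad\Lambda_0=\frac z{z-6}\,\Lambda_1 .
\]
\end{lemma}

\begin{proof}
Write $\Lambda=q\big((2-\tilde z/2)\mathrm I-\mathrm A\big)$, where $\mathrm A$ is the adjacency matrix of a triangle. Then $\Lambda_0=-q\tilde z/2$ and $\Lambda_1=q(6-\tilde z)/2$. Since $\Lambda_1(0)=3$ and $\Lambda_0(y)=-y/3+O(y^2)$, we have $\tilde z(0)=0$ and $\tilde z'(0)=2/3$. By self-similarity, $\Lambda(5y)$ is obtained by eliminating the three midpoints from the matrix
\begin{equation}\label{eq:block}
\frac53\,q\begin{pmatrix}(2-\tilde z/2)\mathrm I&-\mathrm A\\-\mathrm A&(4-\tilde z)\mathrm I-\mathrm A\end{pmatrix},
\end{equation}
evaluated at $y$. The eigenvalues of $\mathrm A$ are $2,-1,-1$, so the Schur complement gives
\[
\Lambda_0(5y)=-\frac53\Lambda_1(y)\frac{\tilde z}{2-\tilde z},\qquad
\Lambda_1(5y)=\frac53\Lambda_1(y)\frac{3-\tilde z}{5-\tilde z}.
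\]
As $\tilde z=6\Lambda_0/(\Lambda_0-\Lambda_1)$, it follows that $\tilde z(5y)=\Phi(\tilde z(y))$. Hence $\tilde z=z$, and iterating the second identity gives the product.
\end{proof}

For $y\in\Omega\cup(-\infty,0)$ define
\begin{equation}\label{eq:P}
P(y):=\lim_{n\to\infty}\Big(\frac35\Big)^n\Lambda_1(5^ny)
=3\prod_{i<0}\frac{1-z_i(y)/3}{1-z_i(y)/5}\ \prod_{i\ge0}\frac{3-z_i(y)}{5-z_i(y)}.
\end{equation}
Each such $y$ has a complex neighborhood on which $|z_i|$ grows at least geometrically as $i\to+\infty$, so the product converges uniformly there. Thus $P$ is analytic and nonzero on $\Omega$, it is positive on $(-\infty,0)$, and $P(5y)=\frac53P(y)$. Inspecting the factors, we also see that $P$ extends analytically to $\Psi(3)$, where it vanishes and changes sign from positive to negative.

\begin{lemma}\label{lem:P}
Let $y\in\Omega$ and $d:=\dist(y,\R\setminus\Omega)/y\in(0,1]$.
\begin{itemize}
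\item[(a)] If $z(y)\le-1$, then $y$ is not a Dirichlet eigenvalue,
\[
N_*(y)=\NN(y)-\tfrac32\one_{\{P(y)<0\}},\qquad\|P(y)^{-1}\Lambda(y)-\mathrm I\|\le C/|z(y)| .
\]
\item[(b)] $yP'(y)/P(y)$ lies in $[-2/d,0]$ if $P(y)>0$, and in $[1,2/d]$ if $P(y)<0$.
\item[(c)] $d/C\le y^{\delta-1}|P(y)|\le C/d$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Theorem~\ref{thm:FS}, an eigenvalue in $\Omega$ satisfies $z(y)=6$. For $i\ge0$ we have $z_i(y)\le5^iz(y)$, so Lemma~\ref{lem:DtN} and~\eqref{eq:P} give the matrix estimate. They also show that $\Lambda_1(y)$ and $q(y)$ have the sign of $P(y)$.

The lower right block of~\eqref{eq:block} is therefore definite, with that sign. Its index equals $N_*(5y)-3N_*(y)$, so $N_*(5y)=3N_*(y)+3\cdot\one_{\{P(y)<0\}}$. The same applies to $5y,25y,\dots$, and summation gives the counting formula.

(b) By its definition, $\Lambda_1$ maps the upper half-plane into the lower one, and it is positive on the negative axis. By Vitali's theorem, the limit in~\eqref{eq:P} extends $P$ to the upper half-plane, where $\operatorname{Im}P\le0$. We use the exponential representation~\cite{AD56}: a nonzero analytic function $F$ with $\operatorname{Im}F\ge0$ in the upper half-plane satisfies
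\[
\log F(y)=\mathrm{const}+\frac1\pi\int_\R\Big(\frac1{s-y}-\frac s{1+s^2}\Big)\arg F(s+i0)\,ds .
\]
Take $F=-P$. Since $\Omega$ has full measure, $\arg F(s+i0)=\pi\one_{\{P(s)>0\}}$ almost everywhere. Using $\int_\R(s-y)^{-2}ds=0$, we obtain
\[
\frac{P'(y)}{P(y)}=\int_{\{P>0\}}\frac{ds}{(s-y)^2}=-\int_{\{P<0\}}\frac{ds}{(s-y)^2}.
\]
For $y\in\Omega$ we use the integral whose domain stays away from $y$. This gives (b), because $(-\infty,0)\subset\{P>0\}$.

(c) The same representation gives
\[
\log\frac{|P(y)|}{P(-y)}=-\,\mathrm{p.v.}\!\int_0^\infty\frac{2y}{s^2-y^2}\,\one_{\{P(s)<0\}}\,ds .
\]
The indicator is constant for $|s-y|<dy$, so the right side has modulus at most $\log(9/d)$. Finally, $P(-y)\asymp y^{1-\delta}$ by scaling.
\end{proof}

\section{Spectral asymptotics of the Laplacian}

We write $\omega_k:=\ell_k\sqrt x$. By~\eqref{eq:weights},
\begin{equation}\label{eq:geom}
\gamma_k\asymp\Big(\frac{3\theta}5\Big)^k,\qquad\mu_k\asymp(\beta\theta)^k,\qquad
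\frac{\gamma_{k+1}}{\gamma_k}<\frac3{10},\qquad\frac{\mu_{k+1}}{\mu_k}=\beta\theta<\frac13 .
\end{equation}
Consequently, for $m\le n$,
\begin{equation}\label{eq:tail}
\sum_{k>m}3^k\omega_k\le C3^m\omega_m,\qquad\eta_{m,n}\asymp(5/3)^n\gamma_m+3^n\mu_m .
\end{equation}
The last two summands are comparable to $(5^{n\sigma_2}3^{-m})^{(1-\delta)/\sigma_2}$ and $(5^{n\sigma_1}3^{-m})^{\delta/\sigma_1}$, and both exponents exceed $1$. Hence
\begin{equation}\label{eq:eta}
\eta_{m,n}\le C\,5^{n\sigma}3^{-m}\qquad\text{if }5^{n\sigma}\le3^m\le3^n .
\end{equation}

\subsection{Lower and upper bound}

\begin{lemma}\label{lem:crude}
For $m\ge1$, $x>0$ and $0\le\eps\le1$,
\[
\Big|\ind B^m_{x,\eps}-\NN\big((1+\eps)cx-\big)-\frac1\pi\sum_{k\le m}3^k\omega_k\Big|\le C3^m .
\]
\end{lemma}

\begin{proof}
The functions vanishing on $W_m$ form a subspace of codimension at most $3^{m+1}$. On it, the form is a direct sum over cells and segments. By~\eqref{eq:scale}, each cell has index $N_*(5^{-m}(1+\eps)cx-)$. Each segment of level $k$ has index $\lceil\omega_k/\pi\rceil-1$. Now apply~\eqref{eq:NN}.
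\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By right-continuity it suffices to estimate $N(x-)$.

For the lower bound, take the least $m\ge1$ with $\omega_m\le1$. Then $3^m\le Cx^{\sigma_0}$, and the bound follows from Proposition~\ref{prop:comp}, Lemma~\ref{lem:crude} and~\eqref{eq:tail}.

For the upper bound, let $n$ be the least integer with $x\le5^n$. Let $m$ be the least integer with $3^m\ge A5^{n\sigma}/\eps$, where $A$ is a large constant. If $m\le n$, then $C_0\eta_{m,n}\le\eps$ by~\eqref{eq:eta}, and Proposition~\ref{prop:comp} and Lemma~\ref{lem:crude} give the bound.

Since $\sigma<\delta$, this case covers $\eps=1$ and all large $x$. Hence $N(x)\le Cx^\delta$ for $x\ge1$. If $m>n$, then $x^\delta\le Cx^\sigma/\eps$, and the bound follows from this estimate.
\end{proof}

Taking $\eps=d/2$, with $d$ as in Lemma~\ref{lem:P}, we obtain a pointwise two-term law in every gap.

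\begin{cor}
If $x\ge1$ and $cx\in\Omega$, then $|D(x)|\le Cx^{\sigma+1}/\dist(cx,\R\setminus\Omega)$. In particular, if $\beta<\beta_*$, then $D(5^nx)=o(5^{n/2})$, uniformly for $cx$ in compact subsets of $\Omega$.
\end{cor}

\subsection{The leading term}

\begin{proof}[Proof of Theorem~\ref{thm:lead}]
By Theorem~\ref{thm:main}, for each fixed $\eps\in(0,1]$,
\begin{equation}\label{eq:soft}
\NN(cx)-o(x^\delta)\le N(x)\le\NN\big((1+\eps)cx\big)+o(x^\delta).
\end{equation}
Since $\NN$ is right-continuous, $3^{-n}N(5^nx)\to\NN(cx)$ for every $x$. The values of the lower and upper limits follow from this, \eqref{eq:soft} and Lemma~\ref{lem:const}.

A function $G$ as in the last assertion would have to satisfy $G(\log x)x^\delta=\NN(cx)$. Let $x_n:=5^n\Psi(5)/c$. Let $f\ne0$ lie in the span of the Dirichlet eigenfunctions of $\SG$ with eigenvalues at most $cx_n$. It is nonzero at some junction point, so $u=f\circ\Pi$ is a nonzero constant on some segment. By~\eqref{eq:scale} with $m=0$,
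\[
B_{x_n}[u]<\E^d[u]-x_n\|u\|_d^2\le0 .
\]
Hence $N(x_n-)\ge N_*(cx_n)\ge3^n-3/2$. For $x$ slightly below $x_n$ we therefore have $N(x)\ge3^n-3/2$, whereas $\NN(cx)\le\frac563^n$. So $N(x)-\NN(cx)$ is not $o(x^\delta)$.
\end{proof}

The particular weights~\eqref{eq:weights} play no role for the leading term.

\begin{prop}\label{prop:general}
Theorem~\ref{thm:lead} holds for arbitrary positive weights such that $\rho_0=1$, $\frac53\rho_k+\gamma_k=\rho_{k-1}$, $R=\lim(5/3)^k\rho_k>0$ and $\sum3^k\mu_k<\infty$.
\end{prop}

By~\cite{AFK}, these are the weights of the completely symmetric resistance forms whose gasket part does not vanish.

\begin{proof}
Section~2 and Lemma~\ref{lem:crude} use only these properties. By telescoping, $\sum(5/3)^k\gamma_k<\infty$. Hence $\eta_{n-j,n}\to0$ as $n\to\infty$ for fixed $j$. Also $5^{k/2}\ell_k\to0$, which gives $\sum_{k\le n}3^k\omega_k=o(3^n)$ for $x\le5^n$. Apply Proposition~\ref{prop:comp} and Lemma~\ref{lem:crude} with $5^{n-1}<x\le5^n$ and $m=n-j$. Letting $n\to\infty$ and then $j\to\infty$ yields~\eqref{eq:soft}. The rest of the proof is unchanged.
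\end{proof}

\subsection{The exact formula}

Put $Y_k:=\sqrt{x\mu_k/\gamma_k}$. For $h\in\R$ and $e\in\J_k$, let $\xi_k(x,h)$ be the index of the Robin form $B_{x,e}[u]+h\,(u(a_e)^2+u(b_e)^2)$ on $H^1(e)$. It is nonincreasing in $h$.

\begin{lemma}\label{lem:robin}
If $\omega_k\notin\pi\mathbb Z$, then
\[
\xi_k(x,h)=\Big\lfloor\frac{\omega_k}\pi\Big\rfloor+\one_{\{h<Y_k\tan(\omega_k/2)\}}+\one_{\{h<-Y_k\cot(\omega_k/2)\}}
=\Big\lceil\frac{\omega_k-2\arctan(h/Y_k)}\pi\Big\rceil .
\]
\end{lemma}

\begin{proof}
The space $H^1(e)$ is the orthogonal sum, with respect to the form, of $H^1_0(e)$ and the lines spanned by $\cos\omega_k(s-\frac12)$ and $\sin\omega_k(s-\frac12)$. On these lines the form equals $2(h-Y_k\tan\frac{\omega_k}2)u(a_e)^2$ and $2(h+Y_k\cot\frac{\omega_k}2)u(a_e)^2$, respectively. This gives the first expression. The two expressions clearly agree for $0<\omega_k<\pi$, and both increase by $1$ when $\pi$ is added to $\omega_k$.
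\end{proof}

Since $Y_k\omega_k=x\mu_k$ and $Y_k/\omega_k=1/\gamma_k$, we have for $\omega_k\le1$
\begin{equation}\label{eq:short}
\frac{x\mu_k}2\le Y_k\tan\frac{\omega_k}2\le(1+\omega_k^2)\frac{x\mu_k}2,\qquad
\frac1{\gamma_k}\le Y_k\cot\frac{\omega_k}2\le\frac2{\gamma_k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We put into $\X$ a large initial interval, the eigenvalues, and the countably many $x$ for which some $\omega_k\in\pi\mathbb Z$. Let $x\in(5^{n-1},5^n]$, and set
\[
t:=5^{-n}cx\in I,\qquad j:=\lfloor\kappa_0n\rfloor,\qquad m:=n-2j,\qquad\eps:=20^{-j}.
\]
By~\eqref{eq:geom} and~\eqref{eq:tail}, $\eta_{m,n}\le C9^j\max\{\theta,3\beta\theta\}^m$. We fix $\kappa_0\in(0,1/100]$ so small that $C_0\eta_{m,n}\le\eps$ for all large $n$.

\medskip
\emph{Step 1: the cells.} Put $x$ into $\X$ unless $\dist(t,\R\setminus U_j)>4^{-j}$. By Lemma~\ref{lem:U}, this removes a proportion at most $C(0.98)^j$ of $(5^{n-1},5^n]$. For the remaining $x$, the interval $[t,(1+\eps)t]$ lies in $U_j$. Writing $h=h(x)$, we get from Lemma~\ref{lem:P}(b),(c)
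\begin{equation}\label{eq:h}
\Big|\frac{P((1+\eps)t)}{P(t)}-1\Big|\le C5^{-j},\qquad C^{-1}4^{-j}\le(3/5)^n|h|\le C4^j .
\end{equation}
Let $\eps'\in\{0,\eps\}$ and $y':=5^{-m}(1+\eps')cx=5^{2j}(1+\eps')t$. Then $y'\in\Omega$ and $z(y')\le-5^j$. Lemma~\ref{lem:P}(a) and the scaling of $P$ give
\begin{equation}\label{eq:M}
h_-\mathrm I\le M:=\Big(1-\frac{\eps'}4\Big)\frac1R\Big(\frac53\Big)^m\Lambda(y')\le h_+\mathrm I,\qquad h_\pm:=h\pm\zeta|h|,
\end{equation}
where $\zeta:=C_*5^{-j}$ for a constant $C_*\ge1$. For large $n$ we have $\zeta<1/2$. Since $\NN$ is constant on the components of $\Omega$, the same lemma gives
\begin{equation}\label{eq:cells}
3^mN_*(y')=\NN(cx)-\tfrac323^m\chi=\NN(cx)-\tfrac32\chi-\chi\sum_{k=1}^m3^k .
\end{equation}

\emph{Step 2: Robin bracketing.} Split $u\in\F^m$ into a function vanishing on $W_m\cup J_m$ and a function whose components $f_w$ solve the eigenvalue equation with parameter $y'$. This splitting is orthogonal for $B^m_{x,\eps'}$. By~\eqref{eq:scale}, $\ind B^m_{x,\eps'}$ is the sum of $3^mN_*(y')$ and the index of
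\[
\sum_{e\subset J_m}B_{x,e}[u]+\sum_{w\in\A^m}\big\langle M\,(u\circ G_w)|_{V_0},(u\circ G_w)|_{V_0}\big\rangle .
\]
The last form lives on $\bigoplus_{e\subset J_m}H^1(e)$, to which $\R^{V_0}$ is added in the Neumann case. If we replace $M$ by $h_\pm\mathrm I$, it becomes the direct sum of the Robin forms of the segments, and of $h_\pm\mathrm I$ on $\R^{V_0}$ in the Neumann case. The latter has index $3\chi$. Proposition~\ref{prop:comp}, \eqref{eq:M} and~\eqref{eq:cells} now give
\begin{equation}\label{eq:sandwich}
\sum_{k=1}^m3^k\big(\xi_k(x,h_+)-\chi\big)\le N_{D/N}(x)-\NN(cx)\pm\tfrac32\chi\le\sum_{k=1}^m3^k\big(\xi_k(x,h_-)-\chi\big).
\end{equation}

\emph{Step 3: resonances.} Put $x$ into $\X$ if $\xi_k(x,h_-)\ne\xi_k(x,h_+)$ for some $k\le m$. To estimate this set, fix $k$ and let $\bar\omega:=5^{n/2}\ell_k$, so that $\bar\omega/\sqrt5<\omega_k\le\bar\omega$. Cut the intervals corresponding to $U_j$ at the points where $\omega_k\in\pi\mathbb Z$. This produces at most $C2^j(1+\bar\omega)$ pieces.

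On each piece, exactly one of $Y_k\tan(\omega_k/2)$ and $-Y_k\cot(\omega_k/2)$ has the sign of $h$. Call it $F$. By Lemma~\ref{lem:robin}, the two indices can differ only if $|F/h-1|\le\zeta$. We compute
\[
x\frac d{dx}\log\frac Fh=\frac12+\operatorname{sgn}(h)\frac{\omega_k}{2|\sin\omega_k|}-\frac{xh'}h .
\]
By Lemma~\ref{lem:P}(b), this has the sign of $h$ and modulus at least $(1+\omega_k)/2$. Each piece therefore loses a set of logarithmic measure at most $C\zeta/(1+\bar\omega)$. Summing over the pieces and over $k\le m$, the proportion removed is at most $Cn(2/5)^j$. Together with Step~1, this proves $|\X\cap(0,X]|\le CX^{1-\kappa}$ for some $\kappa>0$.

\medskip
\emph{Step 4: the levels $k>m$.} Here $\omega_k\le\eta_{m,n}\le1$. By~\eqref{eq:h},
\[
\frac{x\mu_k}{|h|}+\gamma_k|h|\le C4^j\eta_{m,n}\le C5^{-j}.
\]
For large $n$, Lemma~\ref{lem:robin} and~\eqref{eq:short} thus give $\xi_k(x,h_\pm)=\chi$.

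Hence for $x\notin\X$ we have
\begin{equation}\label{eq:nonres}
\xi_k(x,h_-)=\xi_k(x,h)=\xi_k(x,h_+)\qquad\text{for all }k,
\end{equation}
with the common value $\chi$ when $k>m$. The two sides of~\eqref{eq:sandwich} coincide, and Lemma~\ref{lem:robin} gives the formula.
\end{proof}

\subsection{The second term}

For $x\notin\X$, Theorem~\ref{thm:exact} reads
\begin{equation}\label{eq:D}
D(x)=\mp\tfrac32\chi+\sum_{k\ge1}3^k\big(\xi_k(x,h(x))-\chi-\omega_k/\pi\big),
\end{equation}
and each bracket has modulus at most $3$.

\begin{proof}[Proof of Theorem~\ref{thm:second}(i)]
We keep the notation of the previous proof. The levels with $3^k\le x^{0.49}$ contribute $O(x^{0.49})$ to~\eqref{eq:D} and to $S$. For the other levels, $\omega_k^2\le Cx10^{-k}\le Cx^{-0.02}$. Hence $\omega_k^2\le\zeta$ for large $x$, and the sum of $3^k\omega_k$ over these levels is $O(x^{0.49})$.

Suppose that $h>0$. If $x\mu_k>2h$, then $\xi_k(x,h)=1$ by~\eqref{eq:short}. If $x\mu_k\le2h$, then $Y_k\tan(\omega_k/2)\le h_+$, and $\xi_k(x,h)=\xi_k(x,h_+)=0$ by~\eqref{eq:nonres}.

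Suppose that $h<0$. By~\eqref{eq:h}, $\gamma_k|h|\le C4^jx^{1-\delta-0.49}<1$ for large $x$, so $\xi_k(x,h)=1=\chi$.

In both cases $D(x)=S(x)+O(x^{0.49})$.
\end{proof}

For part (ii) we must also control $\X$, where $D$ can be as large as $x^\delta$. We do this with a trace estimate.

\begin{prop}\label{prop:mean}
For $X\ge1$ we have $\int_0^X|D(x)|\,dx\le CX^{1+\sigma}$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main}, $D(x)\ge-C(1+x^{\sigma_0})$. It therefore suffices to bound $\int_0^XD$ from above, for $N=N_D$ and $X=5^n$ with $n$ large. By~\eqref{eq:eta} we can choose $m<n$ with $3^m\asymp X^\sigma$ and $C_0\eta_{m,n}\le1$.

Put $\F^k_0:=\F^k\cap\F_0$ and $\mu^{(k)}:=\mu^d+\mu|_{J_k}$. Let $N^k(x)$ be the index of $B^k_{x,0}$ on $\F^k_0$. It counts the eigenvalues $\lambda^k_i<x$ of $\E$ on $\F_0^k$ with respect to $\mu^{(k)}$, and $N^m\le N^n\le N_D$. By Lemma~\ref{lem:crude}, $N^m(x)\le\NN(cx)+\frac L\pi x^{1/2}+C3^m$. So it is enough to prove
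\begin{equation}\label{eq:goal}
\int_0^X(N_D-N^n)\,dx\le CX3^m,\qquad\int_0^X(N^n-N^m)\,dx\le CX3^m .
\end{equation}

Let $\eps:=C_0\eta_{n,n}\le1$. Since $B^n_{x,\eps}\ge(1-\frac\eps4)B^n_{(1+\eps)x,0}$, Proposition~\ref{prop:comp} gives $N_D(x-)\le N^n((1+\eps)x)$ for $x\le X$. The first integral in~\eqref{eq:goal} is thus at most $\eps XN^n(2X)\le CX3^n\eta_{n,n}$. The sequences $3^k\gamma_k$ and $3^k\mu_k$ decrease, so $3^n\eta_{n,n}\le C3^m\eta_{m,n}\le C3^m$.

For the second integral, put
\[
T_k:=\sum_i\frac X{\lambda_i^k+X}=\int_0^\infty\frac{XN^k(x)}{(x+X)^2}\,dx .
\]
The integral is at most $4X(T_n-T_m)$. Give $\F_0$ the inner product $Q:=\E+X(\cdot,\cdot)_{\mu^{(m)}}$. For a closed subspace $V$ and a measure $\mu'$, let $\tr(V,\mu'):=X\sum_i\|u_i\|_{\mu'}^2$, where $(u_i)$ is any $Q$-orthonormal basis of $V$. Then $T_m=\tr(\F^m_0,\mu^{(m)})$.

The numbers $X/(\lambda^n_i+X)$ are the minimax values on $\F^n_0$ of the quotient
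\[
\frac{X\|u\|^2_{\mu^{(n)}}}{\E[u]+X\|u\|^2_{\mu^{(n)}}}\le\frac{X\|u\|^2_{\mu^{(n)}}}{Q[u]} .
\]
Hence $T_n\le\tr(\F^n_0,\mu^{(n)})$. If $H_k$ denotes the $Q$-orthogonal complement of $\F_0^{k-1}$ in $\F_0^k$, we obtain
\begin{equation}\label{eq:T}
T_n-T_m\le\tr\big(\F^n_0,\mu|_{J_n\setminus J_m}\big)+\sum_{k=m+1}^n\tr\big(H_k,\mu^{(m)}\big).
\end{equation}

For $k>m$ we have $\gamma_k\le(3/5)^n$. Lemma~\ref{lem:sup} then gives $u(p)^2\le C(3/5)^nQ[u]$ for $p\in J_n\setminus J_m$. By Bessel's inequality, $\sum_iu_i(p)^2\le C(3/5)^n$. The first term in~\eqref{eq:T} is therefore at most
\[
C3^n\sum_{k>m}3^k\mu_k\le C3^m\eta_{m,n}\le C3^m .
\]

Now let $u\in H_k$, let $g_k$ be given by Lemma~\ref{lem:bump}, and put $Q':=Q-\E^c_k\ge0$. Since $u-g_k\in\F_0^{k-1}$, we have $Q'(u,u-g_k)=Q(u,u-g_k)=0$. By the Cauchy--Schwarz inequality and~\eqref{eq:bump},
\[
X\|u\|^2_{\mu^{(m)}}\le Q'[u]\le Q'[g_k]=\E^d[g_k]+X\|g_k\|_d^2
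\le C(5/3)^n\sum_{e\in\J_k}\big(u(a_e)-u(b_e)\big)^2 .
\]
Bessel's inequality gives $\sum_i(u_i(a_e)-u_i(b_e))^2\le\gamma_k$ for $e\in\J_k$. Hence $\tr(H_k,\mu^{(m)})\le C(5/3)^n3^k\gamma_k$. By~\eqref{eq:geom}, the sum over $k>m$ is at most $C3^m\eta_{m,n}\le C3^m$. This proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}(ii)]
It remains to prove the lower bound. The levels with $\omega_k>1$ contribute $O(x^{\sigma_0})$ to~\eqref{eq:D}, and so do the terms $3^k\omega_k$ of the other levels. For those other levels $\xi_k\ge\chi$. By Lemma~\ref{lem:robin} and~\eqref{eq:short}, $\xi_k=\chi+1$ if $0<2h<x\mu_k$ or if $\gamma_kh<-2$. Thus, for $x\notin\X$,
\[
D(x)\ge S(x)+\sum_{k:\ \gamma_kh(x)<-2}3^k-Cx^{\sigma_0}.
\]
Let $t=5^{-n}cx$ range over a compact interval $I_0\subset\Omega$ close to $\Psi(3)$. Then $h(x)=(5/3)^nP(t)/R$.

If $\sigma_1\ge\sigma_2$, take $I_0$ to the left of $\Psi(3)$. For large $n$, \eqref{eq:geom} gives $S(x)\ge C^{-1}P(t)^{-\sigma_1/\delta}x^{\sigma_1}$, with $C$ independent of $I_0$. Since $P(\Psi(3))=0$ and $\sigma_0\le\sigma_1$, we can choose $I_0$ so that $D(x)\ge x^{\sigma}$.

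If $\sigma_2>\sigma_1$, take $I_0$ to the right of $\Psi(3)$. Then the second sum has order $|h(x)|^{\sigma_2/(1-\delta)}\asymp x^{\sigma_2}$, and $\sigma_2>\sigma_0$.

In both cases $D(x)\ge C^{-1}x^\sigma$ on $(5^n/c)I_0\setminus\X$, a set whose measure is comparable to $5^n$. This proves (ii). Finally, $\sigma<1/2$ is equivalent to $\sigma_1<1/2$, that is, to $\beta\theta<9^{-\delta}$.
\end{proof}

The same threshold appears in the heat trace, where no exceptional set is needed.

\begin{cor}
Let $\lambda_i$ be the Dirichlet or the Neumann eigenvalues. As $s\downarrow0$,
\[
\sum_ie^{-s\lambda_i}=s\int_0^\infty e^{-sx}\NN(cx)\,dx+\frac{L}{2\sqrt{\pi s}}+O(s^{-\sigma}).
\]
The first term is $s^{-\delta}$ times a $\log5$-periodic function of $\log s$. If $\beta\ge\beta_*$, the remainder is positive and of exact order $s^{-\sigma}$.
\end{cor}

\begin{proof}
The remainder equals $s\int_0^\infty e^{-sx}D(x)\,dx$. Apply Theorem~\ref{thm:second}(ii). For the last claim, use also that $D(x)\ge-C(1+x^{\sigma_0})$ and $\sigma_0<1/2\le\sigma$.
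\end{proof}

\section{Conclusions and open problems}

The questions of~\cite{AF} about the constants and the second term are answered for all $\alpha$ and $\beta$. The leading constants never coincide, yet there is a well-defined second term. It is the one-dimensional Weyl term $\frac L\pi x^{1/2}$ of the segments precisely when $\beta<\beta_*$. For $\beta>\beta_*$ the short segments act as point masses and produce the larger term $S(x)$.

\medskip

Two problems are not treated here. The first is the fine structure of the spectrum inside $\X$. Theorem~\ref{thm:main} confines the large clusters of eigenvalues to short intervals ending at the rescaled eigenvalues of $\SG$, but it does not describe their distribution there.

The second concerns the completely symmetric forms without gasket part, that is, with $R=0$, which are among those studied in~\cite{AKT,Hau17,Hau18}. At small scales they no longer resemble $\SG$, so Proposition~\ref{prop:comp} does not apply. An exact formula for them would require spectral gaps of full measure for a different model operator.

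\end{document}
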